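\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\hv}{\mathfrak h}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\an}{\operatorname{An}}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
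\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of half-volume CMCs]{A short min-max construction of half-volume constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazurowski and Zhou proved that, for a generic metric on a closed manifold of dimension $3\le n+1\le 5$, every value of the half-volume spectrum is the area of a constant mean curvature hypersurface enclosing half the volume. We give a short proof of this theorem, valid for $3\le n+1\le 7$. The Lagrange multiplier is treated as one more parameter of the sweepout, and regularity comes from a penalized minimization problem in place of replacements. No earlier min-max theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a closed, connected Riemannian manifold. Gromov's volume spectrum $\{\omega_p\}_{p\in\N}$ is obtained by applying min-max to the area over $p$-parameter families of hypersurfaces sweeping out $M$ \cite{Gromov}. If each hypersurface must divide $M$ into two parts of equal volume, the same procedure gives the half-volume spectrum $\{\tilde\omega_p\}_{p\in\N}$ of Mazurowski and Zhou \cite{MZspectrum}. Critical points of the area under this constraint have constant mean curvature (CMC). In \cite[Theorem 1.1]{MZ}, Mazurowski and Zhou showed that each $\tilde\omega_p$ is realized by such a hypersurface when $g$ is generic and $3\le n+1\le 5$. We give a simpler proof of their theorem, which also covers dimensions six and seven.

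\begin{theorem}\label{main}
Let $M^{n+1}$ be a closed, connected manifold with $3\le n+1\le 7$. For a generic metric on $M$ and every $p\in\N$, there is an open set $\Omega_p$ of volume $\frac12\vol(M)$ whose boundary is a smooth, almost embedded hypersurface with non-zero constant mean curvature and area $\tilde\omega_p$.
\end{theorem}

Since $\tilde\omega_p\ge\omega_p$ and $\omega_p\to\infty$ \cite{Gromov,LMN}, we obtain the following consequence.

\begin{corollary}
In these dimensions, a generic metric admits infinitely many geometrically distinct closed CMC hypersurfaces that enclose half the volume.
\end{corollary}

\begin{rem}
A property is generic if it holds on a residual set of smooth metrics. The only generic property we need is that no closed embedded minimal hypersurface bounds a region of half the volume; see Appendix \ref{generic}.
\end{rem}

Theorem \ref{main} is deduced from a statement about all metrics.

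\begin{theorem}\label{all-metrics}
Let $(M^{n+1},g)$ be closed and connected with $3\le n+1\le 7$, and let $p\in\N$. There is an open set $\Omega$ of volume $\frac12\vol(M)$ whose boundary is smooth and almost embedded with constant mean curvature $\lambda\in\R$. If $\lambda\ne0$, then $\area(\bd\Omega)=\tilde\omega_p$. If $\lambda=0$, then $\bd\Omega$ is embedded and $\area(\bd\Omega)\le\tilde\omega_p$.
\end{theorem}

\subsection{Background}
The min-max theory of minimal hypersurfaces is due to Almgren \cite{Almgren}, Pitts \cite{Pitts}, and Schoen and Simon \cite{SS}. Zhou and Zhu \cite{ZZ} extended it to hypersurfaces of a given constant mean curvature, and found that non-zero mean curvature forces multiplicity one. Their theory does not control the enclosed volume. Using the Allen--Cahn equation and the regularity theory of Bellettini and Wickramasekera \cite{BW}, Mazurowski and Zhou \cite{MZspectrum} realized each value of a phase transition half-volume spectrum by a half-volume CMC together with possible extra minimal components. Talipov \cite{Talipov} has since shown that the two half-volume spectra agree.

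The closest work to ours is \cite{MZ}. There the constraint is replaced by a penalty $k(\vol(\Omega)-\frac12\vol(M))^2$, and the Almgren--Pitts theory is rebuilt for two classes of non-local functionals. Minimal components are removed by the prescribed mean curvature perturbation and the lifting construction of \cite{Zhou}. This step relies on generic non-degeneracy and embeddedness theorems for half-volume CMCs. Finally $k\to\infty$, and the mean curvature is bounded by means of the diameter estimate of \cite{ENR}, which is the source of the restriction $n+1\le5$. Chambers and Marx-Kuo \cite{CMK} adapted this scheme to mountain passes with other volumes. Jiao and Zhu \cite{JZ} note that the work of Chen, Hong, and Li \cite{CHL} extends it to dimension six. We know of no earlier proof in dimension seven. The paper \cite{MZ} also has a theorem on metrics of positive Ricci curvature, which we do not discuss.

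Our proof takes none of these steps. Besides basic facts about BV functions, varifolds and elliptic equations, it uses the regularity results listed in Theorem \ref{classical} and White's bumpy metrics theorem.

\subsection{Outline of Proof}
Write $\hv=\frac12\vol(M)$. There are three main ideas.

\subsubsection{The Multiplier as a Parameter}
Pitts' combinatorial argument needs a local functional, while the volume constraint is not local. We therefore use
\[
L_\lambda(\Omega)=\area(\bd\Omega)-\lambda(\vol(\Omega)-\hv),
\]
which is local for each $\lambda$, and we add $\lambda$ to the parameters. A nearly optimal half-volume sweepout over $X$ gives a family over $X\times[-\Lambda,\Lambda]$. If the desired CMC does not exist, we deform this family, with no constraint on volume, until $L_\lambda<\tilde\omega_p$ everywhere. We also arrange that the volume exceeds $\hv$ at $\lambda=\Lambda$ and is less than $\hv$ at $\lambda=-\Lambda$. The members of volume $\hv$ then form a $p$-sweepout of area less than $\tilde\omega_p$, which is impossible.

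Hirata and Tanaka \cite{HT} used the multiplier as a min-max variable for scalar field equations. Our bound $\Lambda$ comes from testing the first variation with one vector field, as Chen \cite{Chen} did for the Cahn--Hilliard equation. This bound holds in every dimension.

\subsubsection{Functions in Place of Sets}
We deform BV functions that are $L^1$-close to two-valued functions. Mollifying makes a sweepout strongly continuous. Since the total variation is convex, a discrete chain of sets becomes a path by linear interpolation. At the end we return to sets by taking level sets, as in the Allen--Cahn comparisons \cite{GG,Talipov}. The interpolation lemma needed for this has a short proof from the submodularity and lower semicontinuity of perimeter. These two facts were combined in \cite[Section 6.2]{MZ} to correct volumes.

\subsubsection{Regularity by Penalization}
Pitts minimizes among the sets that can be reached from an almost minimizer by small steps. The limit of the minimizers is smooth, but it may differ from the original varifold, and a long gluing argument is needed to identify the two. We add a small quadratic penalty that forces the minimizers to have the same limit as the original sequence. They remain smooth and nearly stable, so the curvature estimates apply directly. The device is modeled on the smooth variational principle of Borwein and Preiss \cite{BP} and the selection principle of Cicalese and Leonardi \cite{CL}.

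\subsection{Outline of the paper}
Section \ref{prelim} fixes notation and records the regularity theory. Section \ref{interpolation} shows that passing from sets to functions does not lower the width. The penalization argument is in Section \ref{regularity}. Section \ref{minmax} contains the min-max argument and the proofs of Theorems \ref{all-metrics} and \ref{main}. Appendix \ref{generic} treats generic metrics.

\section{Preliminaries}\label{prelim}

Fix $(M^{n+1},g)$ as in Theorem \ref{all-metrics}. We refer to \cite{Maggi,Simon} for geometric measure theory and use the following notation.
\begin{itemize}
\item $\C$ is the space of sets of finite perimeter, with the metric $|E\sd F|$, where $|\cdot|$ denotes volume. The complement of $E$ is $E^c$.
\item $\mu_E=|D\chi_E|$ is the perimeter measure, and $P(E)=\mu_E(M)$. For $u\in BV(M)$, we put $P(u)=|Du|(M)$.
\item $\|V\|$ and $\delta V$ are the weight measure and first variation of an $n$-varifold $V$. The metric $\mathbf F$ induces weak convergence of varifolds.
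\item $\an(x,s,r)=B_r(x)\setminus\overline{B_s(x)}$, where $0<s<r$.
\item $e^{t\Delta}$ is the heat semigroup. It preserves integrals and satisfies $P(e^{t\Delta}u)\le e^{Ct}P(u)$. For $t>0$, it is injective on finite signed measures and maps them boundedly into each $C^k(M)$.
\end{itemize}
Recall that $P$ is lower semicontinuous in $L^1$, that $\{E:P(E)\le C\}$ is compact, and that
\begin{equation}\label{submodular}
P(E\cup F)+P(E\cap F)\le P(E)+P(F).
\end{equation}

\subsection{The Half-Volume Spectrum}
Let $X$ be a finite simplicial complex with a free simplicial involution $x\mapsto-x$. Let $\alpha\in H^1(X/\pm;\Z_2)$ be the class of the double cover $X\to X/\pm$. We call $X$ \emph{$p$-essential} if $\alpha^p\ne0$. In this case its $p$-skeleton is also $p$-essential, because restriction to the $p$-skeleton is injective on $H^p$. A map $\Phi\colon X\to\C$ is \emph{odd} if $\Phi(-x)=\Phi(x)^c$. A family of sets $E$ has \emph{no concentration of mass} if $\sup_{E}\sup_{q\in M}\mu_E(B_r(q))\to0$ as $r\to0$.

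\begin{defn}
A \emph{half-volume $p$-sweepout} is an odd continuous map $\Phi\colon X\to\C$ with no concentration of mass, such that $X$ is $p$-essential and $|\Phi(x)|=\hv$ for all $x$. The number $\tilde\omega_p$ is the infimum of $\sup_x P(\Phi(x))$ over all such $\Phi$.
\end{defn}

This is the definition of \cite{MZspectrum}, lifted from cycles to sets. Indeed, $E\mapsto\bd E$ is a double cover of the space of mod $2$ boundaries, and its class generates the cohomology ring \cite{MN}. Also, finite cubical and finite simplicial complexes give the same spaces. The number $\tilde\omega_p$ is finite \cite{MZspectrum}. From now on $p$ is fixed and
\[
c=\tilde\omega_p.
\]

The next lemma is a standard cup product argument; compare \cite{MZspectrum,JZ}.

\begin{lem}\label{linking}
Let $X$ be $p$-essential, and give $Y=X\times[-\Lambda,\Lambda]$ the involution $(x,\lambda)\mapsto(-x,-\lambda)$. Let $f\colon Y\to\R$ be odd, continuous, and positive on $X\times\{\Lambda\}$. In any invariant triangulation of $Y$, an invariant subcomplex $Y_0$ that is a neighborhood of $f^{-1}(0)$ is $p$-essential.
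\end{lem}

\begin{proof}
The quotient $\bar Y=Y/\pm$ is a disc bundle in the line bundle $(X\times\R)/\pm$ over $X/\pm$. Let $\beta\in H^1(\bar Y,\bd\bar Y;\Z_2)$ be its Thom class, where $\bd \bar Y=\{|\lambda|=\Lambda\}$. By the Thom isomorphism, $\alpha^p\smile\beta\ne0$. The map $[x,\lambda]\mapsto[x,f(x,\lambda)]$ is linearly homotopic to the inclusion, through maps that keep $\bd\bar Y$ off the zero section. Hence $\beta$ comes from $H^1(\bar Y,\{f\ne0\})$. Let $O$ be the interior of $Y_0/\pm$. If $\alpha^p$ vanished on $Y_0/\pm$, it would come from $H^p(\bar Y,O)$. Then $\alpha^p\smile\beta$ would come from $H^{p+1}(\bar Y,O\cup\{f\ne0\})=0$, a contradiction.
\end{proof}

\subsection{The L Functional}
We represent a set $E$ by the function $u_E=\chi_E-\frac12$, so that $u_{E^c}=-u_E$ and $\int_Mu_E=|E|-\hv$. For $u\in BV(M)$ and $\lambda\in\R$, define
\[
L_\lambda(u)=P(u)-\lambda\int_Mu,\qquad \rho(u)=\int_M\big||u|-\tfrac12\big|,
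\]
and write $L_\lambda(E)=L_\lambda(u_E)$. The functional $L_\lambda$ is convex, and $L_{-\lambda}(-u)=L_\lambda(u)$. The functional $\rho$ is the $L^1$ distance to the functions with values $\pm\frac12$. Both are local: if $G$ denotes either one, and $\gamma_1,\dots,\gamma_k\in BV(M)$ have disjoint compact supports, then
\begin{equation}\label{local}
G\Big(u+\sum_j\gamma_j\Big)-G(u)=\sum_j\big(G(u+\gamma_j)-G(u)\big).
\end{equation}

\begin{lem}\label{round}
Let $u\in BV(M)$ satisfy $\rho(u)\le\theta^2$ with $0<\theta\le\frac14$, and let $\eta\ge0$ be continuous. There is $E\in\C$ such that
\[
\|u-u_E\|_{L^1}\le\theta,\qquad(1-2\theta)\int\eta\,d\mu_E\le\int\eta\,d|Du|.
\]
\end{lem}

\begin{proof}
By the coarea formula, the second inequality holds for some $E=\{u>s\}\in\C$ with $|s|\le\frac12-\theta$. For such $s$ we have $|u-u_E|\le\theta^{-1}\big||u|-\frac12\big|$ pointwise.
\end{proof}

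For $E\in\C$, define the vector field $Z_E=-\nabla e^\Delta\chi_E$. These fields depend continuously on $E$, are bounded in every $C^k$, and satisfy $Z_{E^c}=-Z_E$. If $\chi_E$ is not constant, then $\int_E\div Z_E=\int_M|\nabla e^{\Delta/2}\chi_E|^2>0$. By compactness, there is $a>0$ such that
\begin{equation}\label{volume-field}
\int_E\div Z_E\ge a\qquad\text{whenever }P(E)\le c\text{ and }\big||E|-\hv\big|\le\hv/2.
\end{equation}
Fix $\Lambda>0$ so large that $|\delta V(Z_E)|<a\Lambda$ for all $E\in\C$ and all varifolds $V$ with $\|V\|(M)\le c$.

As in \cite{Almgren,WZ,MZ}, we keep track of both a varifold and a region. A \emph{triple} $\xi=(V,u,\lambda)$ consists of an $n$-varifold, a function in $L^1(M)$, and a number in $[-\Lambda,\Lambda]$. Triples carry the metric $\mathbf F(V,V')+\|u-u'\|_{L^1}+|\lambda-\lambda'|$ and the involution $-\xi=(V,-u,-\lambda)$. For a smooth vector field $Z$, put
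\[
D_\xi(Z)=\delta V(Z)-\lambda\int_Mu\div Z.
\]
This is continuous in $\xi$, and $D_{-\xi}=D_\xi$.

A function $u\in C^1(M)$ defines the varifold $V_u(\psi)=\int_{\{\nabla u\ne0\}}\psi(x,\nabla u^\perp)|\nabla u|$, which is continuous in $u\in C^1(M)$ and has weight $|Du|$. We write $\xi(u,\lambda)=(V_u,u,\lambda)$. If $\phi_t$ is the flow of $Z$, then $V_{u\circ\phi_{-t}}=(\phi_t)_\sharp V_u$. Hence $D_{\xi(u,\lambda)}(Z)$ is the derivative of $L_\lambda(u\circ\phi_{-t})$ at $t=0$.

\begin{defn}
Let $\K$ be the set of triples $(V,u_\Omega,\lambda)$ such that $\Omega\in\C$, $|\Omega|=\hv$, $\mu_\Omega\le\|V\|$, and $\|V\|(M)\le c$. Let $\cS$ be the set of $\xi\in\K$ with $\|V\|(M)=c$ and $D_\xi=0$.
\end{defn}

Both sets are compact and invariant under the involution. By \eqref{volume-field} and the choice of $\Lambda$,
\begin{equation}\label{ends}
D_\xi(\lambda Z_\Omega)<0\qquad\text{for all }\xi=(V,u_\Omega,\lambda)\in\K\text{ with }|\lambda|=\Lambda.
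\end{equation}
In particular, $|\lambda|<\Lambda$ on $\cS$.

\subsection{Regularity and Curvature Estimates}
We use the following known results.

\begin{theorem}\label{classical}
Let $3\le n+1\le7$.
\begin{itemize}
\item[(i)] \textup{(Almost minimizers \cite{Tamanini}, \cite[Theorem 1.1]{Simmons}.)} Let $W\subset M$ be open and $F\in\C$. Suppose that $\mu_F(\bar B)\le\mu_G(\bar B)+Cr^{n+1}$ for all sufficiently small balls $B=B_r(x)\Subset W$ and all $G\in\C$ with $G\sd F\subset B$. Then $F$ has embedded $C^{1,\beta}$ boundary in $W$ for some $\beta>0$.
\item[(ii)] \textup{(Bernstein theorem \cite{SSY,SS}.)} A connected, properly embedded, stable minimal hypersurface $\Sigma\subset\R^{n+1}$ with $\area(\Sigma\cap B_r)\le Cr^n$ for all $r$ is a hyperplane.
\item[(iii)] \textup{(Stable cones \cite{Simons}.)} A non-empty stable minimal hypercone in $\R^{n+1}$ that is smooth and embedded away from the origin is a hyperplane.
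\item[(iv)] \textup{(Monotonicity and Allard's theorem \cite{Allard,Simon}.)} Suppose $|\delta V(Z)|\le C\int|Z|\,d\|V\|$ for all $Z$ supported in a ball about $x$. Then $e^{C's}s^{-n}\|V\|(B_s(x))$ is non-decreasing for small $s$, where $C'$ depends on $C$ and the metric. If $V$ is integral, its tangent varifolds at $x$ are stationary cones. If moreover its density at $x$ is one, then $V$ is a $C^{1,\beta}$ hypersurface near $x$.
\end{itemize}
\end{theorem}

\begin{defn}
A set $\Omega$ has \emph{almost embedded boundary} in an open set $U$ if the following holds in suitable coordinates near each point of $U$. There are finitely many smooth graphs $f_1\le\dots\le f_k$ over a disc, with $f_j<f_{j+1}$ almost everywhere, and $\Omega$ consists of every other one of the $k+1$ regions they cut out.

These sheets form an immersed hypersurface $\Sigma=\bd\Omega$, with outward normal $\nu$, second fundamental form $A$, and mean curvature $H=\div_\Sigma\nu$. We call $\Sigma$ a \emph{stable $\lambda$-boundary} if $H=\lambda$ and
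\[
\int_\Sigma\big(|A|^2+\ric(\nu,\nu)\big)\varphi^2\le\int_\Sigma|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(\Sigma).
\]
\end{defn}

By the strong maximum principle, an almost embedded boundary with $H=0$ is embedded. The next two lemmas follow familiar arguments from \cite{Pitts,SS,ZZ}.

\begin{lem}\label{compact}
Let $g_i\to g$ smoothly on $U$. Let $F_i$ have almost embedded boundary $\Sigma_i$ in $(U,g_i)$, with locally uniformly bounded area. Suppose that $H_{\Sigma_i}(x)=h_i(x,\nu(x))$, where $h_i\in C^\infty(TU)$ converges locally smoothly to a constant $\lambda$. Suppose also that, for some $\kappa_i\to0$,
\begin{equation}\label{nearly-stable}
\int_{\Sigma_i}\big(|A|^2+\ric(\nu,\nu)-\kappa_i\big)\varphi^2\le(1+\kappa_i)\int_{\Sigma_i}|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(\Sigma_i).
\end{equation}
Then a subsequence of $F_i$ converges in $L^1_{\rm loc}(U)$ to a set $\Omega$ with stable $\lambda$-boundary in $U$. If $\lambda\ne0$, then $\mu_{F_i}\to\mu_\Omega$ in $U$. If $\lambda=0$, then $\Sigma_i$ converges locally smoothly, with multiplicity, to an embedded stable minimal hypersurface.
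\end{lem}

\begin{proof}
Monotonicity bounds the area ratios of $\Sigma_i$ locally uniformly. If $|A_{\Sigma_i}|$ were unbounded on a compact set, point-picking and rescaling would give a complete, non-flat, stable minimal hypersurface in $\R^{n+1}$ with Euclidean area growth. Its sheets do not cross, so it is embedded by the maximum principle. This contradicts Theorem \ref{classical}(ii).

Thus near each point $\Sigma_i$ is a bounded number of ordered graphs, whose outward normals alternate up and down. By elliptic estimates, a subsequence converges smoothly to graphs $f_1\le\dots\le f_k$. Each has mean curvature $\lambda$ with respect to the limiting normal. Lifting test functions to the approximating sheets and using \eqref{nearly-stable} shows that the limit is stable.

If $\lambda\ne0$, consecutive graphs have mean curvatures $\lambda$ and $-\lambda$ with respect to the upward normal. Their first and second derivatives agree almost everywhere on $\{f_j=f_{j+1}\}$, so this set is null. Hence all the graphs are sheets of $\bd\Omega$, and $\mu_{F_i}\to\mu_\Omega$. If $\lambda=0$, any two graphs are equal or disjoint, and $\bd\Omega$ consists of those with odd multiplicity.
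\end{proof}

\begin{lem}\label{removable}
Suppose that $\Omega$ has stable $\lambda$-boundary $\Sigma$ in $B_r(x)\setminus\{x\}$, and that $\mu_\Omega(B_s(x))\le Cs^n$ for all $s<r$. Then $\Omega$ has almost embedded boundary in $B_r(x)$, with $H=\lambda$.
\end{lem}

\begin{proof}
Cutting off a vector field in $B_s(x)$ changes the first variation of $\Sigma$ by $O(s^{n-1})$, which tends to zero since $n\ge2$. So Theorem \ref{classical}(iv) applies at $x$, both to $\Sigma$ and to each of its components near $x$. By Lemma \ref{compact}, every sequence of blow-ups of $\Sigma$ at $x$ subconverges, smoothly away from the origin, to an embedded stable minimal cone. By Theorem \ref{classical}(iii), this cone is a hyperplane whose multiplicity $k\ge0$ is the density of $\Sigma$ at $x$.

It follows that, for all small $s$, the part of $\Sigma$ in $\an(x,s,2s)$ consists of $k$ graphs over an annulus in a hyperplane. Their rescaled $C^1$ norms tend to zero with $s$. They are single-valued, also when $n=2$, because the sheets are ordered. Following them as $s\to0$ splits $\Sigma$ near $x$ into $k$ embedded punctured discs, each of density one at $x$. By Allard's theorem and elliptic regularity, each disc extends smoothly across $x$. The extended discs have a common tangent plane at $x$ and are still ordered.
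\end{proof}

\section{Interpolation}\label{interpolation}

In this section we show that families of functions with small $\rho$ and small integral cannot do much better than half-volume sweepouts. The first two lemmas are a form of the interpolation of Almgren and Pitts \cite{Almgren,Pitts}. We only need continuity in $L^1$, which allows a short proof.

\begin{lem}\label{contract}
Given $\Omega\in\C$ and $\eps>0$, there are $\delta>0$ and a homotopy $T_t\colon\C\to\C$ such that $T_0(E)=E$, $T_1(E)=\Omega$, $T_t(E)\sd\Omega\subset E\sd\Omega$, and
\[
P(T_t(E))\le P(E)+\eps\qquad\text{whenever }|E\sd\Omega|<\delta.
\]
If a family of sets $E$ has no concentration of mass, then the family of all $T_t(E)$ has none.
\end{lem}

\begin{proof}
For $U\in\C$, let $T_U(E)=(\Omega\cap U)\cup(E\setminus U)$. Setting $W=\Omega\cap U$ and $W'=\Omega\cup U^c$, we have $T_U(E)=(E\cup W)\cap W'$. Two applications of \eqref{submodular} give
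\[
P(T_U(E))\le P(E)+\big[P(W)-P(E\cap W)\big]+\big[P(W')-P(E\cup W')\big].
\]
As $E\to\Omega$, we have $E\cap W\to W$ and $E\cup W'\to W'$. So by lower semicontinuity,
\begin{equation}\label{paste}
P(T_U(E))\le P(E)+\eps/2\qquad\text{for all $E$ sufficiently close to $\Omega$.}
\end{equation}

Since $\mu_\Omega$ has no atoms, there is a small $r>0$ such that $\mu_\Omega(B)+P(B)<\eps/2$ for every ball $B$ of radius at most $r$. Cover $M$ by balls $B_r(x_1),\dots,B_r(x_k)$, and let $U_j$ be the union of the first $j$ of them. Choose $\delta$ so that \eqref{paste} holds for $U_0=\emptyset,U_1,\dots,U_k$ when $|E\sd\Omega|<\delta$. Define $T_t=T_{U(t)}$, where $U(t)$ runs through the sets $U_{j-1}\cup B_s(x_j)$, $0\le s\le r$, for $j=1,\dots,k$ in turn. With $B=B_s(x_j)$, we have
\[
P(T_{U_{j-1}\cup B}(E))\le P(T_{U_{j-1}}(E))+\mu_\Omega(B)+P(B)\le P(E)+\eps.
\]
The last assertion follows from $\mu_{T_t(E)}\le\mu_E+\mu_\Omega+\mu_B+\sum_l\mu_{B_r(x_l)}$.
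\end{proof}

\begin{lem}\label{extend}
Given $d\ge0$ and $C,\eps>0$, there is $\delta>0$ with the following property. Let $X$ be a finite complex of dimension at most $d$ with a free simplicial involution. Let $\Phi$ be an odd map from its vertices to $\{P\le C\}$, whose values at adjacent vertices are within $\delta$. Then $\Phi$ extends to an odd continuous map $X\to\{P\le C+\eps\}$ with no concentration of mass, under which the image of each simplex has diameter less than $\eps$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For each $\Omega\in\{P\le C\}$, let $\delta_\Omega<\eps/2$ be given by Lemma \ref{contract} with $\eps/2$ in place of $\eps$. Cover the compact set $\{P\le C\}$ by finitely many balls with centers $\Omega_j$ and radii $\delta_{\Omega_j}/2$. Let $\eps'=\min_j\delta_{\Omega_j}/4$, and let $\delta\le\eps'$ be given by the inductive hypothesis for $d-1$, $C$ and $\eps'$. Extend $\Phi$ over the $(d-1)$-skeleton.

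The boundary of each $d$-simplex is now mapped into the $\delta_{\Omega_j}$-ball about some $\Omega_j$. Cone it off by the homotopy of Lemma \ref{contract}. This stays in the same ball and has $P\le C+\eps'+\eps/2$. Do this for one simplex of each antipodal pair, and take complements on the other.
\end{proof}

\begin{prop}\label{relaxed}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $X$ be $p$-essential, and let $x\mapsto u_x\in BV(M)$ be odd and continuous in $L^1$. If $\rho(u_x)\le\delta$ and $|\int_Mu_x|\le\delta$ for all $x\in X$, then $\sup_xP(u_x)>c-\eps$.
\end{prop}

\begin{proof}
We choose a small $\eps'<\eps/4$ and then a much smaller $\delta$. Put $\theta=\sqrt\delta$, and suppose that $P(u_x)\le c-\eps$ for all $x$. Replace $X$ by its $p$-skeleton, and subdivide until the functions at adjacent vertices are within $\theta$ in $L^1$. Apply Lemma \ref{round} with $\eta=1$ at one vertex of each antipodal pair, and take the complement at the other. The resulting sets have perimeter at most $c-3\eps/4$ and volume within $2\theta$ of $\hv$, and adjacent ones are within $3\theta$. By Lemma \ref{extend}, they extend to an odd continuous map $\Phi\colon X\to\C$ with no concentration of mass such that
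\[
P(\Phi(x))\le c-\eps/2,\qquad\big||\Phi(x)|-\hv\big|\le2\eps'.
\]

It remains to correct the volume. For $E=\Phi(x)$, let $\phi_t^E$ be the flow of $Z_E$. By \eqref{volume-field}, $\frac d{dt}|\phi^E_t(E)|\ge a/2$ on an interval $|t|\le t_0$, where $t_0$ depends only on $M$ and $a$. So for small $\eps'$ there is a unique $t(E)$ in this interval with $|\phi^E_{t(E)}(E)|=\hv$. It is continuous in $E$ and satisfies $|t(E)|\le4\eps'/a$ and $t(E^c)=-t(E)$. The maps $\phi^E_{t(E)}$ are bi-Lipschitz with constant $1+O(\eps')$. Hence the sets $\phi^E_{t(E)}(E)$ form a half-volume $p$-sweepout with perimeters at most $c-\eps/4$, if $\eps'$ is small. This contradicts the definition of $c$.
\end{proof}

\section{Descents and Regularity}\label{regularity}

We now show that, near a triple that is not regular in an open set, $L$ can be lowered by a definite amount inside that set. The first definition is the negation of Pitts' almost minimizing property \cite{Pitts,ZZ}, adapted to functions.

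\begin{defn}
Let $U\subset M$ be open. An \emph{$(\eps,\delta)$-descent} for $(u,\lambda)$ in $U$ is an $L^1$-continuous path $\gamma\colon[0,1]\to BV(M)$ of functions with compact support in $U$ such that
\begin{itemize}
\item[(i)] $\gamma(0)=0$,
\item[(ii)] $L_\lambda(u+\gamma(t))\le L_\lambda(u)+\delta$ and $\rho(u+\gamma(t))\le\delta$ for all $t$,
\item[(iii)] $L_\lambda(u+\gamma(1))\le L_\lambda(u)-\eps$.
\end{itemize}
\end{defn}

\begin{defn}
A triple $(V,u_\Omega,\lambda)\in\K$ is \emph{regular} in $U$ if $\Omega$ has stable $\lambda$-boundary in $U$ and, when $\lambda\ne0$, also $\|V\|=\mu_\Omega$ in $U$.
\end{defn}

\begin{prop}\label{descent}
Suppose that $\xi=(V,u_\Omega,\lambda)\in\K$ is not regular in $U$. Then there is $\eps>0$ with the following property. If $0<\delta<\eps$, and if $u\in C^1(M)$ and $\lambda'\in[-\Lambda,\Lambda]$ satisfy
\[
\dist(\xi(u,\lambda'),\xi)<\eps,\qquad\rho(u)\le\delta^3,
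\]
then $(u,\lambda')$ has an $(\eps,\delta)$-descent in $U$.
\end{prop}

\begin{proof}
Suppose not. Then there are $0<\delta_i<\eps_i\to0$ and pairs $(u_i,\lambda_i)$ with $\xi(u_i,\lambda_i)\to\xi$ and $\rho(u_i)\le\delta_i^3$ that have no $(\eps_i,\delta_i)$-descent in $U$. It suffices to prove that $\xi$ is regular in every open set $W\Subset U$. Put $K=\overline W$ and write $L=L_{\lambda_i}$. Throughout, $i$ is large and constants do not depend on $i$.

\medskip
{\bf Step 1: Passing to sets.} Choose $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ near $K$. Let $E_i$ be the set given by Lemma \ref{round} for $u_i$, $\eta$ and $\theta=\delta_i^{3/2}$. Then $E_i\to\Omega$ and $\mu_{E_i}(K)\le C$. For $\zeta\in C_c^\infty(U;[0,1])$, put $u_i^\zeta=(1-\zeta)u_i+\zeta u_{E_i}$. The product rule gives
\begin{equation}\label{cut}
L(u_i^\zeta)-L(u_i)\le\int\zeta\,d\mu_{E_i}-\int\zeta\,d|Du_i|+C_\zeta\delta_i^{3/2}.
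\end{equation}
On the segment from $u_i$ to $u_i^\zeta$, the functional $L$ is convex and $\rho\le\delta_i^{3/2}$. Since this segment is not a descent, we must have
\begin{equation}\label{no-loss}
\int\zeta\,d\|V\|\le\liminf_{i\to\infty}\int\zeta\,d\mu_{E_i}.
\end{equation}
Taking $\zeta=\eta$ in \eqref{cut} and using the choice of $E_i$, we also get $L(u_i^\eta)\le L(u_i)+\delta_i$.

\medskip
{\bf Step 2: Reachable sets.} Consider finite chains $E_i=G_0,G_1,\dots,G_k$ in $\C$ with
\[
G_j\sd E_i\subset K,\qquad L(G_j)\le L(E_i),\qquad|G_j\sd G_{j+1}|<\delta_i.
\]
Let $\mathcal R_i$ be the collection of their endpoints. Every $F\in\mathcal R_i$ has $\mu_F(K)\le C$. The collection $\mathcal R_i$ is compact, because by lower semicontinuity a limit of endpoints can be appended to one of the chains. We claim that
\begin{equation}\label{floor}
L(F)\ge L(E_i)-2\eps_i\qquad\text{for all }F\in\mathcal R_i.
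\end{equation}
Given a chain ending at $F$, join the functions $u_i$ and $u_i^\eta+u_{G_j}-u_{E_i}$, $j=0,\dots,k$, in this order by segments. Since $u_i^\eta=u_{E_i}$ near $K$,
\[
L(u_i^\eta+u_{G_j}-u_{E_i})=L(u_i^\eta)+L(G_j)-L(E_i).
\]
By convexity, $L\le L(u_i)+\delta_i$ along the whole path. Also $\rho\le\delta_i^{3/2}+\delta_i/2\le\delta_i$ along it. If \eqref{floor} failed, this path would give an $(\eps_i,\delta_i)$-descent.

\medskip
{\bf Step 3: Penalized minimization.} For a finite signed measure $\mathfrak m$, let $\|\mathfrak m\|_*=\|e^\Delta\mathfrak m\|_{L^2}$. This norm is at most a constant times the total variation. A bounded sequence of measures with $\|\mathfrak m_i\|_*\to0$ converges weakly to zero, since $e^\Delta$ is injective. Put $\sigma=\sqrt{\eps_i}$ and
\[
\Psi(F,G)=\|\mu_F-\mu_G\|_*^2+\|\chi_F-\chi_G\|_*^2,\qquad J(G)=L(G)+\sigma\Psi(G,E_i).
\]
For $F\in\mathcal R_i$, define
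\[
w=2\sigma e^{2\Delta}(\mu_F-\mu_{E_i}),\qquad h=\lambda_i-2\sigma e^{2\Delta}(\chi_F-\chi_{E_i}),\qquad\A(G)=\int(1+w)\,d\mu_G-\int_Gh.
\]
The measure $\mu_F-\mu_{E_i}$ is supported in $K$, so its total variation is bounded. Hence $w$ and $h-\lambda_i$ are $O(\sigma)$ in every $C^k$ norm. Expanding the squares gives
\begin{equation}\label{expand}
J(G)-J(F)=\A(G)-\A(F)+\sigma\Psi(F,G)\qquad\text{for all }G\in\C.
\end{equation}
Since $1+w>0$, the functional $\A$ is lower semicontinuous. By \eqref{expand}, $J$ is therefore lower semicontinuous at every $F\in\mathcal R_i$.

Let $F=F_i$ minimize $J$ over $\mathcal R_i$, and from now on let $w$, $h$ and $\A$ refer to this set. From $J(F_i)\le J(E_i)=L(E_i)$ and \eqref{floor}, we get $\Psi(F_i,E_i)\le2\sqrt{\eps_i}$. Therefore
\begin{equation}\label{same-limit}
\chi_{F_i}\rightharpoonup\chi_\Omega,\qquad\mu_{F_i}-\mu_{E_i}\rightharpoonup0.
\end{equation}
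Next let $G\in\C$ satisfy $G\sd F\subset K$ and $|G\sd F|<\delta_i$. If $J(G)<J(F)$, then $L(G)\le J(G)<L(E_i)$. So $G$ could be appended to a chain ending at $F$, contradicting minimality. By \eqref{expand}, all such $G$ therefore satisfy
\begin{equation}\label{minimal}
\A(F)\le\A(G)+\sigma\Psi(F,G).
\end{equation}

\medskip
{\bf Step 4: The minimizer is smooth and nearly stable.} Let $B=B_r(x)\Subset W$ be a small ball with $|B|<\delta_i$, and suppose $G\sd F\subset B$. The oscillation of $w$ on $B$ is $O(r)$, so \eqref{minimal} gives
\[
\mu_F(\bar B)\le(1+Cr)\mu_G(\bar B)+Cr^{n+1}+C\sigma\big(\mu_F(\bar B)+\mu_G(\bar B)\big)^2.
\]
First take $G=F\setminus B$, for which $\mu_G(\bar B)\le Cr^n$. As $\sigma\mu_F(K)$ is small, the last term can be absorbed, and we find $\mu_F(\bar B)\le Cr^n$. Now take any $G$ with $\mu_G(\bar B)\le\mu_F(\bar B)$. The last term is then $O(r^{2n})$, so $\mu_F(\bar B)\le\mu_G(\bar B)+Cr^{n+1}$. By Theorem \ref{classical}(i), $\Sigma_i=\bd F\cap W$ is an embedded $C^{1,\beta}$ hypersurface.

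Let $F^t$ be the image of $F$ under the flow of a vector field compactly supported in $W$. Since $\Psi(F,F^t)=O(t^2)$, inequality \eqref{minimal} shows that $F$ is stationary for $\A$ in $W$. By elliptic regularity $\Sigma_i$ is smooth. Writing $e^\psi=1+w$, its equation is
\begin{equation}\label{euler}
H=e^{-\psi}h-\bd_\nu\psi.
\end{equation}

Now suppose that the vector field equals $\varphi\nu$ on $\Sigma_i$. For any smooth function $f$, the derivatives of $\int f\,d\mu_{F^t}$ and $\int_{F^t}f$ at $t=0$ are $\int_{\Sigma_i}(\bd_\nu f+Hf)\varphi$ and $\int_{\Sigma_i}f\varphi$. Take $f$ to be the time one heat kernel, and recall that $H$ and the area of $\Sigma_i$ are bounded. This gives
\[
\Psi(F,F^t)\le Ct^2\int_{\Sigma_i}\varphi^2+O(|t|^3).
\]
By \eqref{minimal}, the second variation of $\A$ satisfies
\[
\int_{\Sigma_i}e^\psi\Big(|\nabla\varphi|^2-\big(|A|^2+\ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\bd_\nu(e^{-\psi}h)\big)\varphi^2\Big)\ge-C\sigma\int_{\Sigma_i}\varphi^2.
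\]
Since $\psi$ and $h-\lambda_i$ are $O(\sigma)$ in $C^2$, this implies \eqref{nearly-stable} with $\kappa_i=O(\sigma)$.

\medskip
{\bf Step 5: The limit.} By Step 4, Lemma \ref{compact} applies to $F_i$ in $W$. By \eqref{same-limit}, the limit set is $\Omega$. So $\Omega$ has stable $\lambda$-boundary in $W$. If $\lambda\ne0$, then $\mu_{F_i}\to\mu_\Omega$ in $W$ along a subsequence, and \eqref{same-limit} gives $\mu_{E_i}\to\mu_\Omega$ there. Now \eqref{no-loss} yields $\|V\|\le\mu_\Omega$ in $W$. The reverse inequality holds because $\xi\in\K$. Thus $\xi$ is regular in $W$, which is the desired contradiction.
\end{proof}

\section{Constructing Half-Volume CMCs}\label{minmax}

\subsection{Choosing Annuli}
Call concentric annuli $\an(x,s_j,r_j)$, $j=1,\dots,N$, \emph{separated} if $s_{j+1}>3r_j$ for all $j$. The following is a version of Pitts' combinatorial lemma \cite[Chapter 4]{Pitts}.

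\begin{lem}\label{greedy}
Suppose that each vertex of a finite graph has fewer than $N$ neighbors and is given $N$ separated annuli. Then one can choose an annulus for each vertex so that adjacent vertices receive disjoint annuli.
\end{lem}

\begin{proof}
Among all remaining annuli of all untreated vertices, choose one with the smallest outer radius, and assign it to its vertex. Discard the annuli of untreated neighbors that meet it, and repeat. Each neighbor loses at most one annulus in such a step, because the gaps between its remaining annuli exceed the diameter of the chosen one. So no vertex runs out of annuli.
\end{proof}

\subsection{The Min-Max Argument}

\begin{prop}\label{critical}
There is $\xi\in\cS$ with the following property: for every $x\in M$ there is $r(x)>0$ such that $\xi$ is regular in $\an(x,s,r)$ whenever $0<s<r\le r(x)$.
\end{prop}

\begin{proof}
Suppose not, and put $m=2p+3$ and $N=3^m$. Then every $\xi\in\cS$ fails to be regular in each of some $N$ separated annuli. By Proposition \ref{descent} and the compactness of $\cS$, there is $\eps>0$ such that the following holds.
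\begin{itemize}
\item[($*$)] If $u\in C^1(M)$, $\dist(\xi(u,\lambda),\cS)<2\eps$, and $\rho(u)\le\delta^3$ with $0<\delta<\eps$, then $|\lambda|<\Lambda$, and $(u,\lambda)$ has an $(\eps,\delta)$-descent in each of $N$ separated annuli.
\end{itemize}
If $\cS$ is empty, we take the distance to $\cS$ to be infinite. Below we choose constants $b$, $\tau$ and $\delta$, in this order, and only then a sweepout.

\medskip
{\bf Step 1: Vector fields.} Call a smooth vector field $Z$ \emph{admissible} for a triple $\xi=(V,u,\lambda)$ if
\begin{itemize}
\item[(i)] $\|V\|(M)+D_\xi(Z)<c$ in case $\dist(\xi,\cS)\ge\eps$, and
\item[(ii)] $\lambda\int_Mu\div Z>0$ in case $|\lambda|=\Lambda$.
\end{itemize}
Every $\xi=(V,u_\Omega,\lambda)\in\K$ has an admissible field. If $|\lambda|=\Lambda$, take $\lambda Z_\Omega$ and use \eqref{volume-field} and \eqref{ends}. Otherwise, take $Z=0$ if $\xi\in\cS$ or $\|V\|(M)<c$, and any $Z$ with $D_\xi(Z)<0$ in the remaining case.

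Admissibility is open in $\xi$, convex in $Z$, and unchanged under $\xi\mapsto-\xi$. A finite partition of unity, followed by averaging over $\pm\xi$, therefore gives admissible fields $Z^\xi=Z^{-\xi}$ for all $\xi$ in a neighborhood $\mathcal O$ of $\K$. They depend continuously on $\xi$ and lie in a bounded subset of a finite-dimensional space. Since $\K$ is compact, we can shrink $\mathcal O$ so that the inequalities in (i) and (ii) hold on $\mathcal O$ with a uniform margin $2b>0$.

\medskip
{\bf Step 2: Pull tight.} Choose a half-volume $p$-sweepout $\Phi\colon X\to\C$ with $\sup_xP(\Phi(x))<c+\delta$. We may assume that $\dim X=p$. For small $t>0$, the functions $u^0_x=e^{t\Delta}u_{\Phi(x)}$ form an odd continuous family in $C^1(M)$ with
\[
\int_Mu^0_x=0,\qquad P(u^0_x)\le c+\delta,\qquad\rho(u^0_x)\le\delta^3/2.
\]
Let $Y=X\times[-\Lambda,\Lambda]$, with the involution of Lemma \ref{linking}. For $y=(x,\lambda)\in Y$, write $L_y=L_\lambda$ and $\xi_y=\xi(u^0_x,\lambda)$. If $\delta$ is small, then $\xi_y\in\mathcal O$ for all $y$. Indeed, by BV compactness and lower semicontinuity, any sequence of such triples with $\delta\to0$ subconverges to a point of $\K$.

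Let $\phi^y_t$ be the flow of $Z^{\xi_y}$, and put $u^1_y=u^0_x\circ\phi^y_{-\tau}$. This is an odd continuous family in $C^1(M)$ over $Y$. Since $L_y(u^0_x)=P(u^0_x)$, Taylor's formula gives
\begin{gather*}
L_y(u^1_y)=(1-\tau)P(u^0_x)+\tau\big(P(u^0_x)+D_{\xi_y}(Z^{\xi_y})\big)+O(\tau^2),\\
\lambda\int_Mu^1_y=\tau\lambda\int_Mu^0_x\div Z^{\xi_y}+O(\tau^2).
\end{gather*}
Also $\dist(\xi(u^1_y,\lambda),\xi_y)=O(\tau)$. The implied constants depend only on $M$, $c$, $\Lambda$ and the fields of Step 1. So we can fix a small $\tau\le\eps/(2b)$ such that, for all sufficiently small $\delta$,
\begin{itemize}
\item[(a)] $L_y(u^1_y)\le c+\eps/2$ and $\rho(u^1_y)\le\delta^3$ for all $y\in Y$,
\item[(b)] $\int_Mu^1_y>0$ for $y\in X\times\{\Lambda\}$,
\item[(c)] $\dist(\xi(u^1_y,\lambda),\cS)<2\eps$ for all $y$ in the set $Y_+=\{y:L_y(u^1_y)\ge c-b\tau\}$.
\end{itemize}
For (c), note that if $\dist(\xi_y,\cS)\ge\eps$, then $L_y(u^1_y)\le c+\delta-2b\tau+O(\tau^2)<c-b\tau$. The set $Y_+$ is compact and invariant. By ($*$), it misses $X\times\{\pm\Lambda\}$, and at each of its points there are descents in $N$ separated annuli.

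\medskip
{\bf Step 3: Applying the descents.} The polyhedron $Y/\pm$ has dimension $p+1$, so we can regard it as a subset of $\R^m$; compare \cite{Li}. Let $\ell>0$ be small. For $z\in\ell\Z^m$, let $Q_z$ be the open cube with center $z$ and side $2\ell$. Each cube meets $N-1$ others, and the concentric closed cubes $Q_z'$ of side $\ell$ cover $\R^m$.

Keep only those $z$ for which some $y_z\in Y_+$ lies over $Q_z$, and fix such a point $y_z$. For small $\ell$, the preimage of $Q_z$ in $Y$ is a disjoint union $O_z\sqcup(-O_z)$. Here $O_z$ is a neighborhood of $y_z$ that has small diameter and misses $X\times\{\pm\Lambda\}$. By ($*$) and Lemma \ref{greedy}, we can choose an $(\eps,\delta)$-descent $\gamma_z$ for $u^1_{y_z}$ and $L_{y_z}$ in an annulus $\an_z$, so that $\an_z\cap\an_{z'}=\emptyset$ whenever $z\ne z'$ and $Q_z$ meets $Q_{z'}$.

These descents also work at nearby parameters. For $y=(x,\lambda)\in O_z$, the quantity $L_y(u^1_y+\gamma_z(t))-L_y(u^1_y)$ differs from its value at $y_z=(x_z,\lambda_z)$ by at most
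\[
2P(u^1_y-u^1_{y_z})+|\lambda-\lambda_z|\,\|\gamma_z(t)\|_{L^1}.
\]
The bounds on $\rho$ give $\|\gamma_z(t)\|_{L^1}\le\vol(M)+2\delta$. By uniform continuity of $u^1$, for small $\ell$ we therefore have, for all $y\in O_z$ and $t\in[0,1]$,
\begin{equation}\label{nearby}
\begin{gathered}
L_y(u^1_y+\gamma_z(t))\le L_y(u^1_y)+2\delta,\qquad\rho(u^1_y+\gamma_z(t))\le2\delta,\\
L_y(u^1_y+\gamma_z(1))\le L_y(u^1_y)-\eps+\delta.
\end{gathered}
\end{equation}
By symmetry, the same bounds hold for $-\gamma_z$ on $-O_z$.

Choose continuous functions $t_z\colon Y\to[0,1]$ that vanish outside $O_z$ and equal $1$ on the part of $O_z$ lying over $Q_z'$. Define
\[
u^2_y=u^1_y+\sum_z\big(\gamma_z(t_z(y))-\gamma_z(t_z(-y))\big).
\]
This family is odd and continuous in $L^1$, and it agrees with $u^1$ on $X\times\{\pm\Lambda\}$. At each $y$, at most $N$ terms of the sum are non-zero, and they have disjoint supports. If $y\in Y_+$, then $t_z(y)=1$ or $t_z(-y)=1$ for some $z$. So \eqref{local}, \eqref{nearby} and (a) give
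\[
L_y(u^2_y)\le c-\eps/2+2N\delta\quad\text{on }Y_+,\qquad L_y(u^2_y)\le c-b\tau+2N\delta\quad\text{off }Y_+.
\]
Since $b\tau\le\eps/2$, the second bound holds on all of $Y$. In the same way, $\rho(u^2_y)\le(2N+1)\delta$.

\medskip
{\bf Step 4: The half-volume subfamily.} The function $f(y)=\int_Mu^2_y$ is odd and continuous, and by (b) it is positive on $X\times\{\Lambda\}$. Take a fine invariant triangulation of $Y$, and let $Y_0$ be the union of the closed simplices that meet $f^{-1}(0)$. We may assume that $|f|\le\delta$ on $Y_0$. By Lemma \ref{linking}, $Y_0$ is $p$-essential. For $y\in Y_0$,
\[
P(u^2_y)=L_y(u^2_y)+\lambda f(y)\le c-b\tau+(2N+\Lambda)\delta.
\]
If $\delta$ was chosen small enough, this contradicts Proposition \ref{relaxed}, applied with $b\tau/2$ in place of $\eps$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{all-metrics}]
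Let $\xi=(V,u_\Omega,\lambda)\in\cS$ be given by Proposition \ref{critical}. Then $|\Omega|=\hv$ and $P(\Omega)\le\|V\|(M)=c$. Since $D_\xi=0$ and $\mu_\Omega\le\|V\|$,
\[
|\delta V(Z)|=\Big|\lambda\int_\Omega\div Z\Big|\le|\lambda|\int|Z|\,d\|V\|\qquad\text{for all }Z.
\]
By monotonicity, $\mu_\Omega(B_s(x))\le\|V\|(B_s(x))\le Cs^n$ for all $x$ and $s$.

For each $x\in M$, the triple $\xi$ is regular in $B_{r(x)}(x)\setminus\{x\}$. By Lemma \ref{removable}, $\Omega$ has almost embedded boundary with $H=\lambda$ in all of $M$. In particular, it has an open representative with this boundary. If $\lambda=0$, the boundary is embedded. If $\lambda\ne0$, then $\|V\|=\mu_\Omega$ in a punctured neighborhood of every point, and neither measure has atoms. Hence $\area(\bd\Omega)=\|V\|(M)=\tilde\omega_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a metric in the residual set of Proposition \ref{no-minimal}, the case $\lambda=0$ of Theorem \ref{all-metrics} does not occur for any $p$.
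\end{proof}

\appendix
\section{Generic Metrics}\label{generic}

The following fact is \cite[Proposition B.1]{MZ}. We include a proof, based on the same idea of adding volume by a conformal change. White's theorem \cite{White91,White17} states that a generic smooth metric is \emph{bumpy}, meaning that no closed embedded minimal hypersurface has a non-zero Jacobi field.

\begin{prop}\label{no-minimal}
For a generic metric on $M$, no closed embedded minimal hypersurface, connected or not, bounds a region of half the volume.
\end{prop}

\begin{proof}
Let $\mathcal M_k(g)$ be the set of such hypersurfaces in $(M,g)$ with area at most $k$, $|A|\le k$, and normal injectivity radius at least $1/k$. If $g_j\to g$ smoothly and $\Sigma_j\in\mathcal M_k(g_j)$, then a subsequence converges smoothly, with multiplicity one, to an element of $\mathcal M_k(g)$. So $\mathcal G_k=\{g:\mathcal M_k(g)\ne\emptyset\}$ is closed. It suffices to show that each $\mathcal G_k$ has empty interior.

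Otherwise, the interior of $\mathcal G_k$ contains a bumpy metric $g$. Each element of $\mathcal M_k(g)$ is then isolated among $g$-minimal hypersurfaces, so the compact set $\mathcal M_k(g)$ is finite. Choose a closed ball $B$ disjoint from all its elements, and a non-zero smooth function $\psi\ge0$ supported in $B$. For small $t>0$, the metric $g_t=(1+t\psi)g$ lies in $\mathcal G_k$, so there is $\Sigma_t\in\mathcal M_k(g_t)$.

Along a sequence $t\to0$, the hypersurfaces $\Sigma_t$ converge smoothly to some $\Sigma\in\mathcal M_k(g)$. They eventually miss $B$, so they are $g$-minimal, and hence equal to $\Sigma$. But $B$ lies on one side of $\Sigma$. Passing from $g$ to $g_t$ increases the volume of that side and leaves the other unchanged. So $\Sigma$ cannot enclose half the volume in both metrics.
\end{proof}

\end{document}
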